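# Doubling the parameter of Jack and Macdonald polynomials: two-row and near-rectangular shapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anshelevich and Huang conjectured that a Jack polynomial with parameter $\alpha$ expands nonnegatively in the Jack polynomials with parameter $k\alpha$, for every positive integer $k$. We prove this for $k=2$, all $\alpha>0$, and three families of near-rectangular shapes, which include every shape with two rows. The proof also applies to Macdonald polynomials and determines which coefficients are nonzero.

For arbitrary $k$, we reduce two of the three families to rectangles. The conjecture in full is not settled here.

## 1. Introduction

Our conventions are those of Macdonald [Mac95, Chapter VI]. The facts we need are collected in Section 2.

### 1.1. Changing the Jack parameter

For each $\alpha>0$, the Jack polynomials $P^{(\alpha)}_\lambda$ form a basis of the ring of symmetric functions. They are Schur functions for $\alpha=1$, and real and quaternionic zonal polynomials for $\alpha=2$ and $\alpha=1/2$. We study the signs in the transition matrix between two such bases.

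Haglund conjectured that the integral form Macdonald polynomial $J_\lambda(q,q^k)$, divided by $(1-q)^{|\lambda|}$, has Schur coefficients in $\mathbb N[q]$; see [Yoo15, AHW21]. In the limit $q\to1$, this predicts that $P_\lambda^{(1/k)}$ is Schur positive. Anshelevich and Huang recently proposed that only the ratio of the two parameters matters.

**Conjecture 1.1** ([AH26])**.** *Let $\alpha>0$ and let $k$ be a positive integer. Every $P^{(\alpha)}_\lambda$ is a nonnegative linear combination of the $P^{(k\alpha)}_\kappa$.*

They show that the ratio must be an integer. They prove the conjecture for $k=2$ and $\alpha\in\{1/2,1\}$, using Gelfand pairs. For $\alpha=1$ and hook shapes it follows from a formula of Yoo, of which they give a new proof.

We treat Jack and Macdonald polynomials together. Fix $k\ge1$ and one of the following two settings:

- **(J)** $P_\kappa=P^{(k\alpha)}_\kappa$ and $\widetilde P_\lambda=P^{(\alpha)}_\lambda$, with $\alpha>0$;
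- **(M)** $P_\kappa=P_\kappa(q,t)$ and $\widetilde P_\lambda=P_\lambda(q,t^k)$, with $0<q,t<1$.

In both settings, define real numbers $K_{\lambda\kappa}$ by
$$\widetilde P_\lambda=\sum_{|\kappa|=|\lambda|}K_{\lambda\kappa}\,P_\kappa. \tag{1}$$

### 1.2. Near-rectangular shapes

For a sequence $\kappa=(\kappa_1,\dots,\kappa_{2r})$, put
$$\sigma_i(\kappa)=\kappa_i+\kappa_{2r+1-i}\qquad(1\le i\le r).$$
If $k=2$ and $\lambda$ has $r$ parts, then only partitions $\kappa$ with at most $2r$ parts occur in (1); see Lemma 2.1. We pad them with zeros to length $2r$.

**Theorem 1.2** (First main result)**.** *Let $k=2$, in either setting. Let $\lambda$ have $r$ parts, and let $\kappa$ be a partition of the same size with at most $2r$ parts. In each of the following cases $K_{\lambda\kappa}\ge0$, with strict inequality exactly under the stated condition.*

*(a) Suppose $\lambda_1-\lambda_r\le1$. The condition is that $(\sigma_1(\kappa),\dots,\sigma_r(\kappa))$ is a rearrangement of $\lambda$.*

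*(b) Suppose $r\ge2$ and $\lambda_1=\dots=\lambda_{r-1}=c$. The condition is*
$$\sigma_i(\kappa)\le c\quad(1\le i\le r),\qquad \kappa_i+\kappa_{2r-1-i}\ge c\quad(1\le i<r).$$

*(c) Suppose $r\ge2$ and $\lambda_2=\dots=\lambda_r=c$. The condition is*
$$\sigma_i(\kappa)\ge c\quad(1\le i\le r),\qquad \kappa_{i+2}+\kappa_{2r+1-i}\le c\quad(1\le i<r).$$

In particular, Conjecture 1.1 holds for $k=2$, every $\alpha$ and every two-row shape. The proof, in Section 4, gives the coefficients in case (a) as products of hook factors. In cases (b) and (c) it gives them as sums of positive terms.

### 1.3. Arbitrary shapes and other ratios

By duality, Theorem 1.2 gives information on the expansion of every Jack or Macdonald polynomial.

**Corollary 1.3.** *Let $\nu$ be a partition whose conjugate is of type (a), (b) or (c), for instance a partition with two columns. For every partition $\mu$, the coefficient of $P^{(2\alpha)}_\nu$ in $P^{(\alpha)}_\mu$ is nonnegative. So is the coefficient of $P_\nu(q^2,t)$ in $P_\mu(q,t)$, for $0<q,t<1$.*

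One step of the argument works for all integer ratios.

**Theorem 1.4** (Second main result)**.** *Fix $k\ge1$, $r\ge2$ and the parameters of either setting. Suppose that $K_{\lambda\kappa}\ge0$ for all $\kappa$ and all rectangles $\lambda$ with $r$ rows. Then the same holds for all shapes $\lambda$ with $r$ rows of type (b) or (c).*

For example, the two-row case of Conjecture 1.1 is equivalent to its special case $\lambda=(c,c)$.

### 1.4. Methods

The proof has three steps.

- The Cauchy identity turns (1) into a restriction of $P_\kappa$ from $kr$ variables to $r$ variables (Lemma 2.1). This problem makes sense for Laurent polynomials, where it has a translation symmetry and an inversion symmetry.
- The restriction sends one-row polynomials to one-row polynomials. The Pieri rule therefore relates types (b) and (c) to rectangles (Proposition 3.1).
- For $k=2$, the two symmetries force $\lambda_r\le\sigma_1(\kappa)\le\lambda_1$. In case (a) one of these bounds is attained, and this lowers $r$ by one (Lemma 4.2).

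### 1.5. Discussion

The closest earlier result is a vanishing integral conjectured by Rains [Rai05] and proved by Rains and Vazirani [RV07]. It concerns the integral of $P_\kappa(t^{\pm1/2}z_1,\dots,t^{\pm1/2}z_r;q,t)$ against the Macdonald weight with parameters $(q,t^2)$. Through Lemmas 2.1 and 2.2, it corresponds to the case of Theorem 1.2 where $\lambda$ is a rectangle of even width. The restriction we use is the one in that integral, but our proof does not rely on their theorem. A companion conjecture of Rains, on products of two rectangles, was recently proved in [Rec26].

Our methods stop short of the full conjecture in two places. If $\lambda_1-\lambda_r\ge2$, then $\sigma_1(\kappa)$ can lie strictly between its bounds. If $k\ge3$, the analogous bounds need not be attained even for rectangles. We do not know how to treat these cases beyond Theorems 1.2 and 1.4.

The ratio $2$ in Theorem 1.2 cannot be perturbed. If the last row of $\lambda$ has at least four boxes, positivity fails for every real ratio in $(0,3)$ other than $1$ and $2$ (Proposition 5.1). For such shapes in our three families, this determines all admissible ratios below $3$.

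### 1.6. Outline of the paper

Section 2 sets up the restriction problem. Theorem 1.4 is proved in Section 3, and Theorem 1.2 in Section 4. Section 5 treats duality and non-integer ratios.

## 2. Preliminaries

### 2.1. Partitions and signatures

For a partition $\kappa$, we write $\ell(\kappa)$ for its length and $\kappa'$ for its conjugate. The arm and leg of a box are denoted by $a$ and $l$.

A *signature* of length $N$ is a weakly decreasing sequence $\kappa\in\mathbb Z^N$. It is a partition if $\kappa_N\ge0$. For $m\in\mathbb Z$, we set
$$\kappa+m=(\kappa_1+m,\dots,\kappa_N+m),\qquad \kappa^*=(-\kappa_N,\dots,-\kappa_1),\qquad \kappa^-=(\kappa_2,\dots,\kappa_N).$$

### 2.2. Macdonald and Jack polynomials

The following facts are in [Mac95, VI.4, VI.6, VI.7 and VI.10]. We state them for $P_\kappa(q,t)$ and for $P^{(\beta)}_\kappa$. A tilde marks the corresponding object for the family $\widetilde P$.

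*Triangularity.* The function $P_\kappa$ is $m_\kappa$ plus a combination of monomial symmetric functions that are lower in dominance order. Hence $K_{\lambda\lambda}=1$, and $K_{\lambda\kappa}\ne0$ implies $\kappa_1\le\lambda_1$.

*Cauchy identity.* We have
$$\sum_\kappa b_\kappa P_\kappa(x)P_\kappa(y)=\prod_{i,j}\Pi(x_iy_j).\tag{2}$$
Here, in the Macdonald and Jack cases respectively,
$$\Pi(u)=\frac{(tu;q)_\infty}{(u;q)_\infty},\qquad b_\kappa=\prod_{\square\in\kappa}\frac{1-q^at^{l+1}}{1-q^{a+1}t^l},$$
$$\Pi(u)=(1-u)^{-1/\beta},\qquad b_\kappa=\prod_{\square\in\kappa}\frac{\beta a+l+1}{\beta a+l+\beta}.$$
In both cases $b_\kappa>0$. The functions $g_d=b_{(d)}P_{(d)}$ satisfy $\sum_dg_d(x)u^d=\prod_i\Pi(ux_i)$.

*Pieri rule.* We have
$$g_dP_\kappa=\sum_\mu\varphi_{\mu/\kappa}P_\mu.\tag{3}$$
The sum is over all $\mu$ with $|\mu|=|\kappa|+d$ and $\mu_1\ge\kappa_1\ge\mu_2\ge\kappa_2\ge\cdots$. Each $\varphi_{\mu/\kappa}$ is a ratio of products of the factors in $b_\mu$ and $b_\kappa$, so it is strictly positive.

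*First row.* By the branching rule, $P_\kappa(y,x_1,x_2,\dots)$ has degree $\kappa_1$ in $y$, with leading coefficient $P_{\kappa^-}(x)$. Extracting the coefficient of $y^{\lambda_1}$ from (1) gives
$$K_{\lambda\kappa}=K_{\lambda^-\kappa^-}\qquad\text{if }\kappa_1=\lambda_1.\tag{4}$$
This argument applies to the transition matrix between any two values of the parameters.

### 2.3. Finitely many variables

In $N$ variables, $P_\kappa$ vanishes if $\ell(\kappa)>N$, and the other $P_\kappa$ form a basis of the symmetric polynomials. Moreover,
$$P_{\kappa+m}=(x_1\cdots x_N)^mP_\kappa.\tag{5}$$
This relation defines $P_\kappa$ for all signatures of length $N$. We obtain a basis of the symmetric Laurent polynomials, and (3) remains valid for signatures.

This basis is orthogonal for a scalar product
$$\langle f,g\rangle=\int_{|x_1|=\dots=|x_N|=1}f(x)\,g(x^{-1})\,w(x)\,dx,$$
where $dx$ is Haar measure and the weight $w$ is positive almost everywhere and invariant under $x\mapsto x^{-1}$ [Mac95, VI.9 and VI.10]. Triangularity and orthogonality characterize the basis. Since $\kappa\mapsto\kappa^*$ preserves dominance order, it follows that
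$$P_\kappa(x^{-1})=P_{\kappa^*}(x).\tag{6}$$

### 2.4. The change of parameter as a restriction

In setting (J), all powers of $t$ below are to be read as $1$. Put $s=t^{-(k-1)/2}$. For $z=(z_1,\dots,z_r)$, consider the $kr$ variables
$$z^{[k]}=\bigl(s\,t^{j}z_i\bigr)_{1\le i\le r,\ 0\le j<k}.$$
Their product is $(z_1\cdots z_r)^k$. Inverting $z$ inverts $z^{[k]}$, up to the order of the variables.

For signatures $\lambda$ of length $r$ and $\kappa$ of length $kr$, define $C_{\lambda\kappa}$ by
$$P_\kappa(z^{[k]})=\sum_\lambda C_{\lambda\kappa}\,\widetilde P_\lambda(z).\tag{7}$$
By homogeneity, $C_{\lambda\kappa}=0$ unless $|\lambda|=|\kappa|$. If $\kappa$ is a partition, the left side is a polynomial, so $C_{\lambda\kappa}=0$ unless $\lambda$ is a partition too.

**Lemma 2.1.** *Let $\lambda$ and $\kappa$ be partitions with $\ell(\lambda)\le r$. If $\ell(\kappa)>kr$, then $K_{\lambda\kappa}=0$. Otherwise,*
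$$C_{\lambda\kappa}=s^{|\lambda|}\,\frac{\widetilde b_\lambda}{b_\kappa}\,K_{\lambda\kappa}.\tag{8}$$
*In addition, $g_d(z^{[k]})=s^d\,\widetilde g_d(z)$ for every $d\ge0$.*

*Proof.* We have $\prod_{j=0}^{k-1}\Pi(t^ju)=\widetilde\Pi(u)$. In setting (M) the product telescopes, and in setting (J) it is a $k$-th power. The last assertion follows from the generating function of the $g_d$.

Applying (2) to both families, we also get
$$\sum_{\ell(\kappa)\le kr}b_\kappa P_\kappa(x)P_\kappa(z^{[k]})=\sum_{\ell(\lambda)\le r}s^{|\lambda|}\,\widetilde b_\lambda\widetilde P_\lambda(x)\widetilde P_\lambda(z).$$
Take the coefficient of $\widetilde P_\lambda(z)$ and compare with (1). ∎

So $C_{\lambda\kappa}$ and $K_{\lambda\kappa}$ have the same sign. We work with the former because of the following symmetries.

**Lemma 2.2.** *For all signatures $\lambda,\kappa$ of lengths $r,kr$ and all $m\in\mathbb Z$,*
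$$C_{\lambda+km,\,\kappa+m}=C_{\lambda\kappa}=C_{\lambda^*\kappa^*}.$$

*Proof.* For the first equality, multiply (7) by $(z_1\cdots z_r)^{km}$ and use (5) on both sides. For the second, replace $z$ by $z^{-1}$ and use (6). ∎

## 3. Reduction to rectangles: proof of Theorem 1.4

In this section $k$ is arbitrary, and $\langle\cdot,\cdot\rangle$ is the scalar product in $r$ variables for which the $\widetilde P_\lambda$ are orthogonal. We write $(c^r)$ for the signature with $r$ entries equal to $c$.

**Proposition 3.1.** *Let $c\in\mathbb Z$, $d\ge0$ and $\lambda=(c^{r-1},c-d)$. For every signature $\kappa$ of length $kr$,*
$$C_{\lambda\kappa}=\frac{\langle1,1\rangle}{s^d\,\widetilde b_{(d)}\,\langle\widetilde P_\lambda,\widetilde P_\lambda\rangle}\sum_\mu\varphi_{\mu/\kappa}\,C_{(c^r),\mu}.\tag{9}$$
*The sum is over the signatures $\mu$ of length $kr$ that occur in (3). The factor in front of the sum is positive.*

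*Proof.* Put $e=z_1\cdots z_r$, so that $\widetilde P_{(c^r)}=e^c$. Since $\lambda^*=(d,0,\dots,0)-c$, equations (5) and (6) and Lemma 2.1 give
$$\widetilde P_\lambda(z^{-1})=e^{-c}\,\widetilde P_{(d)}(z)=\frac{e^{-c}\,g_d(z^{[k]})}{s^d\,\widetilde b_{(d)}}.$$
Therefore
$$C_{\lambda\kappa}\,\langle\widetilde P_\lambda,\widetilde P_\lambda\rangle
=\bigl\langle P_\kappa(z^{[k]}),\widetilde P_\lambda\bigr\rangle
=\frac{\bigl\langle(g_dP_\kappa)(z^{[k]}),\,e^c\bigr\rangle}{s^d\,\widetilde b_{(d)}}.$$
Now expand $g_dP_\kappa$ by (3), and use $\langle P_\mu(z^{[k]}),e^c\rangle=C_{(c^r),\mu}\langle1,1\rangle$. ∎

*Proof of Theorem 1.4.* By hypothesis and (8), we have $C_{(c^r),\mu}\ge0$ when $c\ge1$ and $\mu$ is a partition. The translation in Lemma 2.2, with $m$ large, extends this to every $c\in\mathbb Z$ and every signature $\mu$.

Proposition 3.1 then gives $C_{\lambda\kappa}\ge0$ for all signatures $\lambda=(c^{r-1},c-d)$ and all $\kappa$. These include the shapes of type (b). If $\lambda$ is of type (c), then $\lambda^*$ has this form, and $C_{\lambda\kappa}=C_{\lambda^*\kappa^*}\ge0$. We conclude by Lemma 2.1. ∎

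## 4. The ratio two: proof of Theorem 1.2

From now on $k=2$. In this section, $\lambda$ and $\kappa$ are signatures of lengths $r$ and $2r$.

### 4.1. Removing the two extreme parts

**Lemma 4.1.** *If $C_{\lambda\kappa}\ne0$, then $\lambda_r\le\sigma_1(\kappa)\le\lambda_1$.*

*Proof.* Put $m=\kappa_{2r}$, $\nu=\lambda-2m$ and $\pi=\kappa-m$. By Lemma 2.2, $C_{\nu\pi}\ne0$. Since $\pi$ is a partition, so is $\nu$. Equation (8) and triangularity give $\pi_1\le\nu_1$, that is, $\kappa_1+\kappa_{2r}\le\lambda_1$.

The same inequality for $(\lambda^*,\kappa^*)$ is the lower bound. ∎

Write $\kappa^\circ=(\kappa_2,\dots,\kappa_{2r-1})$. Then $\sigma_i(\kappa^\circ)=\sigma_{i+1}(\kappa)$ for $1\le i<r$.

**Lemma 4.2.** *Let $r\ge2$ and $\sigma_1(\kappa)=\lambda_1$. Then $C_{\lambda\kappa}$ is a positive multiple of $C_{\lambda^-\kappa^\circ}$.*

*Proof.* Define $m,\nu,\pi$ as in the previous proof. Then $\pi_1=\nu_1$ and $\pi_{2r}=0$. By Lemma 2.2,
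$$C_{\lambda\kappa}=C_{\nu\pi},\qquad C_{\lambda^-\kappa^\circ}=C_{\nu^-\pi^\circ}.$$

If $\nu_r<0$, then $\pi$ and $\pi^\circ$ are partitions while $\nu$ and $\nu^-$ are not. Both coefficients are then zero.

If $\nu_r\ge0$, all four are partitions, and $\pi^-=\pi^\circ$ as partitions because $\pi_{2r}=0$. Equation (4) gives $K_{\nu\pi}=K_{\nu^-\pi^\circ}$. Applying (8) with $r$ and with $r-1$, we obtain
$$C_{\lambda\kappa}=s^{\nu_1}\,\frac{\widetilde b_\nu}{\widetilde b_{\nu^-}}\,\frac{b_{\pi^-}}{b_\pi}\;C_{\lambda^-\kappa^\circ}.\tag{10}$$
The factor on the right is positive. ∎

### 4.2. Shapes whose parts differ by at most one

**Proposition 4.3.** *Let $\lambda$ be a signature with $\lambda_1-\lambda_r\le1$. If $(\sigma_1(\kappa),\dots,\sigma_r(\kappa))$ is a rearrangement of $\lambda$, then $C_{\lambda\kappa}>0$. Otherwise $C_{\lambda\kappa}=0$.*

*Proof.* We use induction on $r$.

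Let $r=1$. By homogeneity, the coefficient is zero unless $\lambda_1=\kappa_1+\kappa_2$. In that case, translation reduces to $\lambda=(n)$ and $\kappa=(n,0)$, where $n=\kappa_1-\kappa_2$. By (8), the coefficient is $s^n\,\widetilde b_{(n)}/b_{(n)}>0$.

Let $r\ge2$. There are three cases.

- Suppose that $\sigma_1(\kappa)$ is neither $\lambda_1$ nor $\lambda_r$. Since it is an integer and $\lambda_1-\lambda_r\le1$, it lies outside $[\lambda_r,\lambda_1]$. The rearrangement condition fails, and $C_{\lambda\kappa}=0$ by Lemma 4.1.
- Suppose that $\sigma_1(\kappa)=\lambda_1$. The condition holds for $(\lambda,\kappa)$ if and only if it holds for $(\lambda^-,\kappa^\circ)$. We conclude by Lemma 4.2 and the induction hypothesis.
- Suppose that $\sigma_1(\kappa)=\lambda_r$. We have $\sigma_i(\kappa^*)=-\sigma_i(\kappa)$ for all $i$. Thus passing to $(\lambda^*,\kappa^*)$ changes neither the condition nor, by Lemma 2.2, the coefficient. The new pair falls under the previous case. ∎

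Iterating (10) writes each nonzero coefficient as a power of $s$ times a ratio of products of hook factors.

**Example 4.4.** For $\lambda=(2,2)$, the partitions $\kappa$ that occur are $(2,2)$, $(2,1,1)$ and $(1^4)$. Translation gives $C_{(2),(1,1)}=C_{(2,2),(1^4)}=1$. In setting (J), equations (4) and (8) then yield
$$P^{(\alpha)}_{(2,2)}=P^{(2\alpha)}_{(2,2)}+\frac{b_{(1,1)}}{\widetilde b_{(2)}}\,P^{(2\alpha)}_{(2,1,1)}+\frac{b_{(1^4)}}{\widetilde b_{(2,2)}}\,P^{(2\alpha)}_{(1^4)}.$$
At $\alpha=1$ the three coefficients are $1$, $1/3$ and $1/5$.

### 4.3. Shapes with one exceptional row

*Proof of Theorem 1.2.* By (8), it is enough to prove the statements for $C_{\lambda\kappa}$. Case (a) is Proposition 4.3.

We prove (b) for all signatures $\lambda=(c^{r-1},c-d)$ and $\kappa$ with $|\kappa|=|\lambda|$. By Proposition 4.3, every term in (9) is nonnegative. The term indexed by $\mu$ is positive exactly when
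$$\mu_{2r+1-i}=c-\mu_i\qquad(1\le i\le r).\tag{11}$$
Hence $C_{\lambda\kappa}\ge0$.

It remains to decide when such a $\mu$ occurs in the sum. Condition (11) forces $|\mu|=rc=|\kappa|+d$. So the only further requirement is that $\kappa_j\le\mu_j\le\kappa_{j-1}$ for all $j$, where $\kappa_0=+\infty$. These inequalities also make $\mu$ weakly decreasing. In terms of the free integers $\mu_1,\dots,\mu_r$, they read
$$\max(\kappa_i,\ c-\kappa_{2r-i})\le\mu_i\le\min(\kappa_{i-1},\ c-\kappa_{2r+1-i})\qquad(1\le i\le r).$$
Since $\kappa$ is weakly decreasing, the $i$-th interval is nonempty if and only if
$$\kappa_i+\kappa_{2r+1-i}\le c\qquad\text{and}\qquad\kappa_{i-1}+\kappa_{2r-i}\ge c.$$
The second inequality is automatic for $i=1$. Shifting its index gives the condition in (b).

For (c), apply what we have just proved to $(\lambda^*,\kappa^*)$, with $-c$ in place of $c$. We have
$$\sigma_i(\kappa^*)=-\sigma_i(\kappa),\qquad \kappa^*_i+\kappa^*_{2r-1-i}=-(\kappa_{2r+1-i}+\kappa_{i+2}),$$
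so the condition in (b) becomes the one in (c). Lemma 2.2 completes the proof. ∎

## 5. Duality and non-integer ratios

### 5.1. Proof of Corollary 1.3

Let $\omega$ be the usual involution on symmetric functions. By Macdonald's duality theorem [Mac95, VI.5], the bases $P_\kappa(q,t)$ and $\omega P_{\kappa'}(t,q)$ are dual for the Hall scalar product. The same holds for $P^{(\beta)}_\kappa$ and $\omega P^{(1/\beta)}_{\kappa'}$.

Passing to dual bases transposes the matrix in (1). In the two settings, this gives
$$P_{\kappa'}(t,q)=\sum_\lambda K_{\lambda\kappa}\,P_{\lambda'}(t^2,q),\qquad
P^{(1/(2\alpha))}_{\kappa'}=\sum_\lambda K_{\lambda\kappa}\,P^{(1/\alpha)}_{\lambda'}.$$
Take $\kappa=\mu'$ and $\lambda=\nu'$, apply Theorem 1.2 and Lemma 2.1, and rename the parameters. ∎

### 5.2. Failure of positivity at nearby ratios

The one-row case of the next statement is the obstruction from the Cauchy identity noted in [AH26].

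**Proposition 5.1.** *Let $\lambda$ be any partition, with smallest part $n$. Let $\alpha>0$, and let $\rho$ be a non-integer with $0<\rho<n-1$. Then $P^{(\alpha)}_\lambda$ has a negative coefficient in the basis $P^{(\rho\alpha)}_\kappa$.*

*Proof.* Put $\beta=\rho\alpha$. By repeated use of (4), every coefficient of $P^{(\alpha)}_{(n)}$ in this basis is also a coefficient of $P^{(\alpha)}_\lambda$. So we may assume $\lambda=(n)$.

In (2) with parameter $\beta$, send each power sum $p_j(y)$ to $\rho u^j$. The right side becomes $\prod_i(1-ux_i)^{-1/\alpha}$. By the specialization formula for Jack polynomials [Mac95, VI.10], the coefficient of $P^{(\beta)}_\kappa$ in $P^{(\alpha)}_{(n)}$ is therefore a positive multiple of
$$\prod_{(i,j)\in\kappa}\bigl(\rho-(i-1)+\beta(j-1)\bigr).$$
Take $h=\lceil\rho\rceil\le n-1$ and $\kappa=(n-h,1^h)$. The factor $\rho-h$ is negative, and all the other factors are positive. ∎
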